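\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rl}[1]{\mathrel{#1}}
\newcommand{\fraisse}{Fra\"\i ss\'e}

\title{The classification of 3-homogeneous order-like structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A structure is order-like if each of its 2-types is a transitive relation. We prove that a countable transitive order-like structure in a finite binary language is homogeneous as soon as isomorphisms between substructures of size at most 3 extend to automorphisms, and that it is then interdefinable with a set of finitely many linear orders. This extends the Braunfeld--Simon classification of homogeneous finite-dimensional permutation structures, and answers their question on order-like structures without its NIP hypothesis. Neither conclusion holds with 2 in place of 3.
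\end{abstract}

\section{Introduction}

A countable relational structure is \textit{$k$-homogeneous} if each isomorphism between substructures with at most $k$ points is the restriction of an automorphism, and \textit{homogeneous} if this holds for all $k$. An \textit{$n$-dimensional permutation structure} is a set with $n\geq 1$ linear orders. Cameron \cite{Cameron} found the homogeneous ones for $n=2$ and asked about larger $n$. Braunfeld constructed a catalog of examples and settled $n=3$ \cite{Lattice,3dim}, Simon treated the primitive case \cite{rank1}, and Braunfeld and Simon \cite{BS} proved that the catalog is complete.

In a permutation structure, two steps of the same kind compose to a step of that kind. Abstracting this, Braunfeld and Simon call a structure \textit{order-like} if every complete 2-type over $\emptyset$ is a transitive relation. They leave open whether every transitive order-like NIP structure that is homogeneous in a finite binary language is bi-definable with a finite-dimensional permutation structure \cite[\S 4]{BS}. We show that it is. The NIP hypothesis is not needed, and homogeneity is needed only for triples.

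\begin{theorem}\label{thm:main}
Let $\Gamma$ be a countable structure in a finite binary relational language. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is transitive, order-like, and 3-homogeneous.
\item $\Gamma$ is quantifier-free interdefinable with a homogeneous finite-dimensional permutation structure.
\item For some finite distributive lattice $\Lambda$, $\Gamma$ is quantifier-free interdefinable with the generic $\Lambda$-ultrametric space carrying generic subquotient orders whose bottom relations include all the meet-irreducibles of $\Lambda$.
\end{enumerate}
\end{theorem}

The equivalence of (2) and (3) is the main theorem of \cite{BS}, which we quote. Our contribution is that (1) implies (2). When the linear orders are given in advance, the passage from triples to all finite sets does not require transitivity either.

\begin{theorem}\label{thm:colored}
Every 3-homogeneous finite-dimensional permutation structure is homogeneous. The same holds for expansions of finite-dimensional permutation structures by any number of unary predicates.
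\end{theorem}

For comparison, Droste and Macpherson \cite{DM} showed that countable 4-homogeneous partial orders are homogeneous, while for graphs no fixed $k$ suffices. In our setting the number 3 is optimal, both for obtaining homogeneity and for obtaining linear orders. The latter also needs transitivity.

\begin{proposition}\label{prop:sharp}
Each of the following exists in a finite language of arity at most 2.
\begin{enumerate}
\item For each $n\geq 2$, a 2-homogeneous $n$-dimensional permutation structure that is not homogeneous.
\item A transitive, order-like, 2-homogeneous structure that is not interdefinable with a finite-dimensional permutation structure.
\item A homogeneous order-like structure that is not interdefinable with any structure consisting of linear orders and unary predicates.
\end{enumerate}
\end{proposition}

After recalling the catalog and constructing these examples, we prove Theorem \ref{thm:main} in three steps. In \S 3, we show that composition of 2-types is commutative, which produces the linear orders. In \S 4, we show that in the primitive case any choice of one interval from each order has non-empty intersection. In \S 5, we deduce a Helly property for 1-types over single points, from which homogeneity follows in \S 6.

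These steps are elementary and use no results from \cite{BS} or \cite{rank1}, whose methods assume $\omega$-categoricity. They do have precedents. Commutativity generalizes the fact that invariant equivalence relations permute \cite[\S 4.2]{BS}, and was suggested by the commutativity of cyclic idempotent involutive residuated lattices (see \cite{JTV}). Proving genericity through density in a product of orders is the strategy of \cite{rank1}, and the majority argument used twice in \S 4 is that of Baker and Pixley \cite{BP}.

All three steps use that there are only finitely many 2-types, and we leave the following open.

\begin{problem}
Is every countable 3-homogeneous structure consisting of infinitely many linear orders homogeneous?
\end{problem}

Throughout, structures are non-empty, orders are strict, and interdefinability is without parameters. A structure is \textit{transitive} if its automorphism group is. In a 2-homogeneous structure, the complete 2-types that are realized, the isomorphism types of ordered pairs, and the orbits on ordered pairs all coincide, so we will mostly speak of orbits.

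\section{The catalog}

\subsection{The homogeneous examples}

Let $\Lambda$ be a finite distributive lattice. A \textit{$\Lambda$-ultrametric space} is a set with a symmetric $\Lambda$-valued distance $d$, taking the least value exactly on the diagonal, with $d(x,z)\leq d(x,y)\vee d(y,z)$. We present it with one binary relation for each distance, and identify $\lambda\in\Lambda$ with the equivalence relation $d(x,y)\leq\lambda$. For equivalence relations $E\subseteq F$, a \textit{subquotient order} with \textit{bottom relation} $E$ and \textit{top relation} $F$ orders the $E$-classes inside each $F$-class linearly, and makes no other comparisons.

Fix finitely many pairs $E_i\leq F_i$ in $\Lambda$, with each $E_i$ meet-irreducible. The finite $\Lambda$-ultrametric spaces carrying one subquotient order for each pair form an amalgamation class \cite[Theorem 4.2.3]{Thesis}. Its \fraisse{} limit is the \textit{generic $\Lambda$-ultrametric space with generic subquotient orders}. The \textit{catalog} consists of the limits for which every meet-irreducible occurs among the $E_i$.

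\begin{theorem}[Braunfeld and Simon \cite{BS}]\label{thm:BS}
Up to interdefinability, the homogeneous finite-dimensional permutation structures are exactly the structures in the catalog.
\end{theorem}

\subsection{Examples outside the catalog}

We use a tree-like construction of a familiar kind; compare \cite{Covington}. Let $N$ be a homogeneous structure with at least two points, in a finite language of unary predicates and irreflexive binary relations. Assume that the binary relations between two distinct points determine their unary predicates. Choose $o\colon\Q\to N$ so that the preimage of each $\Aut(N)$-orbit is dense.

Let $N^*$ be the set of functions $\Q\to N$ that differ from $o$ in finitely many places. Write $\delta(f,g)$ for the least place where $f$ and $g$ differ, with $\delta(f,f)=\infty$. For each binary relation $R$ of $N$, let $R(f,g)$ hold in $N^*$ if $f\neq g$ and $R(f(i),g(i))$ holds for $i=\delta(f,g)$. We put no unary predicates on $N^*$.

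Transitive relations on $N$ give transitive relations on $N^*$, and linear orders give linear orders. Varying a single coordinate embeds the binary part of $N$ in $N^*$.

\begin{lemma}\label{lemma:tree}
$N^*$ is transitive and 2-homogeneous.
\end{lemma}
\begin{proof}
Call an isomorphism between finite non-empty substructures \textit{good} if it also preserves the ternary relation $\delta(f,g)<\delta(f,h)$ and its negation. Maps between singletons and isomorphisms between pairs are good. By back-and-forth, it suffices to extend a good map $\varphi$ with domain $A$ to a given $h\notin A$.

Take $f\in A$ maximizing $i=\delta(f,h)$, and let $B=\{k\in A:\delta(f,k)\geq i\}$. Choose $i'\in\Q$ that compares with each $\delta(\varphi f,\varphi k)$ as $i$ compares with $\delta(f,k)$, and such that $(\varphi f)(i')$ is in the orbit of $f(i)$. If $i=\delta(f,k)$ for some $k\in A$, then $i'=\delta(\varphi f,\varphi k)$ works. Otherwise $i'$ exists by density.

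Since $\varphi$ is good, $k(i)\mapsto(\varphi k)(i')$, for $k\in B$, is a well-defined partial automorphism of $N$. Its domain omits $h(i)$ by the choice of $f$. Extend it by $h(i)\mapsto\nu$. Let $h'$ agree with $\varphi f$ below $i'$, take the value $\nu$ at $i'$, and agree with $o$ above $i'$. Then $h\mapsto h'$ gives a good extension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For (1), let $N$ be the \fraisse{} limit of all finite sets with $n$ linear orders. Then $N^*$ has the same age as $N$, so if it were homogeneous it would be isomorphic to $N$. But the functions agreeing with $o$ below $0$ form an infinite proper subset that is convex in every order, and $N$ has no such subset.

For (2) and (3), consider finite structures partitioned into unary predicates $X,Y$, with a linear order $s$ on $X$, a linear order $t$ on $Y$, and a partition of $X\times Y$ into relations $p,q$. Let $N$ be their \fraisse{} limit. All four binary relations are transitive, $p$ and $q$ vacuously, so $N$ and $N^*$ are order-like. Both contain points with
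\[x\rl{p}y,\qquad x'\rl{q}y,\qquad x'\rl{p}y',\qquad x\rl{q}y'.\]
Hence no linear order contains one of $p,q$ and the converse of the other. So in either structure, an invariant linear order is a union of some of $s$, $t$, $p\cup q$ and their converses.

Let $N_0$ be the reduct of $N$ in which $p,q$ are replaced by $p\cup q$. It is homogeneous, and the corresponding reduct $N_0^*$ of $N^*$ is 2-homogeneous by Lemma \ref{lemma:tree}. Each reduct therefore has an automorphism taking a pair in $p$ to a pair in $q$. So in neither $N$ nor $N^*$ is $p$ definable from the invariant linear orders and invariant subsets.
\end{proof}

\section{Linear orders in order-like structures}

We work with group actions, since these pass easily to classes and quotients.

\begin{definition}
Let a group $G$ act on a non-empty set $M$. A \textit{type} is an orbit on $M^2$, and $\tp(x,y)$ is the type containing $(x,y)$. The action is \textit{admissible} if:
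\begin{enumerate}
\item[(A1)] $G$ is transitive and there are finitely many types;
\item[(A2)] every type is a transitive relation;
\item[(A3)] two triples lie in the same orbit whenever their corresponding pairs have the same types.
\end{enumerate}
\end{definition}

\begin{notation}
In \S\S 3--5, we fix an admissible action of $G$ on $M$, and $p,q,r,s,t$ denote types. A type is \textit{proper} if it is not equality. We write $R^{-1}$ for the converse of a relation $R$, and $RS$ for the set of $(x,z)$ such that $x\rl{R}y\rl{S}z$ for some $y$.

A \textit{cone} is a set $p(a)=\{x:a\rl{p}x\}$. A \textit{$t$-chain} is a sequence $x_1\rl{t}x_2\rl{t}\cdots$. A \textit{$t$-upper bound} of $X$ is a point $y$ with $x\rl{t}y$ for all $x\in X$, and a \textit{$t$-lower bound} is a $t^{-1}$-upper bound.
\end{notation}

A product of types is a union of types, and
\begin{equation}\label{eq:rotate}
r\subseteq pq\iff p\subseteq rq^{-1}\iff q\subseteq p^{-1}r,
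\end{equation}
since each condition says that the same triangle occurs in $M$. Also $tt=t$, since $tt$ is a non-empty invariant subset of $t$. We use these facts freely.

\subsection{Commutativity}

\begin{lemma}\label{lemma:force}
If $q\subseteq tp$ and $q\subseteq pt^{-1}$, then $q=p$.
\end{lemma}
\begin{proof}
Take $y\rl{t}y'$. As $t\subseteq qp^{-1}$, there is $z$ with $y\rl{q}z$ and $y'\rl{p}z$. As $t\subseteq q^{-1}p$, there is $x$ with $x\rl{q}y$ and $x\rl{p}y'$. By (A2), $(x,z)$ lies in both $q$ and $p$.
\end{proof}

\begin{lemma}\label{lemma:chain}
Suppose $q\subseteq pt$ and $r\subseteq qt$. For every $t$-chain $x,y,z$ there is $e$ with $e\rl{p}x$, $e\rl{q}y$, and $e\rl{r}z$.
\end{lemma}
\begin{proof}
Start with $e'\rl{p}x'$. By \eqref{eq:rotate}, we may choose $y'\in t(x')\cap q(e')$ and then $z'\in t(y')\cap r(e')$. By (A2) and (A3), some element of $G$ takes $(x',y',z')$ to $(x,y,z)$. Let $e$ be the image of $e'$.
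\end{proof}

We say that such an $e$ has \textit{types $(p,q,r)$} over the chain. In the next lemma, two points are placed over one chain so that the ends of the chain force the type between them.

\begin{lemma}\label{lemma:swap}
Suppose $q\subseteq pt$, $p\subseteq t^{-1}t$, and $q\subseteq tt^{-1}$. Then $q\subseteq tp$.
\end{lemma}
\begin{proof}
As $pt=ptt$, there is a type $s\subseteq pt$ with $q\subseteq st$. The last hypothesis gives $t\subseteq qt$. Fix a $t$-chain $x,y,z$. By Lemma \ref{lemma:chain}, there are $e$ with types $(t^{-1},p,s)$ and $e'$ with types $(s,q,t)$ over it.

The point $x$ shows that $\tp(e',e)\subseteq st$, and $z$ shows that $\tp(e',e)\subseteq ts^{-1}$. So $e'\rl{t}e$ by Lemma \ref{lemma:force}. Now $e'\rl{t}e\rl{p}y$ and $e'\rl{q}y$, as required.
\end{proof}

\begin{lemma}\label{lemma:directed}
For every type $p$, we have $pp^{-1}=p^{-1}p$. This relation, denoted $E_p$, is the equivalence relation generated by $p$. Every finite subset of an $E_p$-class has a $p$-upper bound and a $p$-lower bound in that class.
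\end{lemma}
\begin{proof}
Suppose $a_0,b_0$ have a common $p$-lower bound. Extend them to infinite $p$-chains $(a_i)$ and $(b_j)$. As there are finitely many types, there are $i<i'$ and $j<j'$ such that all pairs in $\{a_i,a_{i'}\}\times\{b_j,b_{j'}\}$ have the same type $t$.

The pair $(a_i,a_{i'})$ shows that $p\subseteq tt^{-1}$, and $(b_j,b_{j'})$ shows that $p\subseteq t^{-1}t$. The common lower bound shows that $p\subseteq pt$. By Lemma \ref{lemma:swap}, $p\subseteq tp$, that is, $t\subseteq pp^{-1}$. Thus $a_i,b_j$ have a common $p$-upper bound, and so do $a_0,b_0$.

This proves $p^{-1}p\subseteq pp^{-1}$, and replacing $p$ by $p^{-1}$ gives equality. The relation $E_p$ is reflexive and symmetric, and $E_pE_p=ppp^{-1}p^{-1}=E_p$. It contains $p$ because $p\subseteq pp$. Bounds for finite sets follow by induction from bounds for pairs.
\end{proof}

\begin{proposition}\label{prop:commute}
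For all types $p,t$, we have $pt=tp$. Hence any two invariant binary relations commute.
\end{proposition}
\begin{proof}
First suppose $p\subseteq E_t$. Every $q\subseteq pt$ then lies in $E_t$, so $pt\subseteq tp$ by Lemma \ref{lemma:swap}. Applying this to $p^{-1},t^{-1}$ and taking converses gives $pt=tp$.

In general, let $q\subseteq pt$, and take $a\rl{p}x\rl{t}y$ with $a\rl{q}y$. There are arbitrarily long $t$-chains from $x$ to $y$. In a long enough one, two interior terms lie in the same cone $s(a)$. Then $s\subseteq pt$, $q\subseteq st$, and $t\subseteq s^{-1}s=E_s$.

By the first paragraph, $s$ commutes with $t$ and $t^{-1}$. So $p\subseteq st^{-1}=t^{-1}s$, which means $s\subseteq tp$. Therefore $q\subseteq st=ts\subseteq ttp=tp$. The reverse inclusion follows by symmetry.
\end{proof}

\subsection{Convexity and separation}

\begin{corollary}\label{cor:cones}
Let $p(a)$ be a cone.
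\begin{enumerate}
\item If $x\rl{t}y\rl{t}z$ and $x,z\in p(a)$, then $y\in p(a)$.
\item Suppose $t\subseteq E_p$, and let $X\subseteq p(a)$ be a finite non-empty subset of one $E_t$-class. Then $X$ has a $t$-upper bound and a $t$-lower bound in $p(a)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), $\tp(a,y)$ is contained in $pt=tp$ and in $pt^{-1}$, so Lemma \ref{lemma:force} applies.

For (2), by symmetry and induction it suffices to find an upper bound for two points $x,y$, possibly equal. By Lemma \ref{lemma:directed}, they have a $t$-upper bound $z\in M$, and $x,y,z$ have a $p$-lower bound $a'$. By (A3), some $g\in G$ takes $(a',x,y)$ to $(a,x,y)$. Then $gz$ is as required.
\end{proof}

\begin{proposition}\label{prop:orders}
\leavevmode
\begin{enumerate}
\item Let $P$ be an invariant partial order and $t$ a proper type with $t^{-1}\not\subseteq P$. Then some invariant linear order contains $P\cup t$.
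\item Every proper type is the intersection of the invariant linear orders containing it.
\end{enumerate}
\end{proposition}
\begin{proof}
The relation $P\cup t\cup Pt$ is transitive by Proposition \ref{prop:commute}, and irreflexive since $P\cap t^{-1}=\emptyset$. If it is not linear, repeat the step with a proper type whose pairs it leaves incomparable. The process stops, proving (1).

For (2), a proper type $p$ lies in some invariant linear order by (1). If $q\neq p$ is proper, then (1) gives an invariant linear order containing $p$ and $q^{-1}$, and this order is disjoint from $q$.
\end{proof}

\section{The primitive case}

\begin{notation}
In this section, $|M|>1$ and the only invariant equivalence relations are equality and $M^2$. Let $<_1,\dots,<_n$ list the invariant linear orders, taking one from each pair of opposite orders.
\end{notation}

By Proposition \ref{prop:orders}, $n\geq1$, and a proper type is determined by its \textit{sign vector} in $\{+,-\}^n$, which records its direction in each order. Each $<_i$ is a union of proper types, so is dense without endpoints. Since $E_t=M^2$ for proper $t$, we have
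\begin{equation}\label{eq:open}
t\subseteq pt=tp\qquad\text{for every type $p$ and every proper type $t$.}
\end{equation}

\subsection{Small configurations}

A \textit{pattern} is a finite set with $n$ linear orders. It \textit{occurs} if it embeds in $(M;<_1,\dots,<_n)$. By (A3), if a pattern occurs, then any embedding of at most three of its points extends to an embedding of the whole pattern.

\begin{lemma}\label{lemma:three}
Every pattern with at most three points occurs.
\end{lemma}
\begin{proof}
Let $p,q,r$ be proper types, and fix an $r$-chain of length three. By Lemma \ref{lemma:chain}, \eqref{eq:open}, and $r^{-1}r=M^2$, there are $e$ with types $(p,p,r)$ and $e'$ with types $(r^{-1},q^{-1},q^{-1})$ over it. Then $(e,e')\in pr\cap pq\cap rq$. In each order, two of $p,q,r$ have the same sign, and $(e,e')$ must have that sign. So the set of sign vectors of proper types is closed under coordinatewise majority.

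We show by induction that any signs on $k$ coordinates are matched by some type. For $k\leq 2$, this holds because no two of the orders are equal or opposite. For $k\geq3$, choose three types matching the given signs except possibly at the first, second, and third of these coordinates respectively, and take their majority. Thus every two-point pattern occurs.

Now take a pattern on $x,y,z$, and let $p,q,r$ be the types it prescribes for $(x,y)$, $(y,z)$, $(x,z)$. We need $r\subseteq pq$. If $q=p^{-1}$, then $pq=M^2$. Otherwise $pq$ is irreflexive, is transitive by Proposition \ref{prop:commute}, and contains $p$ and $q$ by \eqref{eq:open}. If $r\not\subseteq pq$, then Proposition \ref{prop:orders} gives an invariant linear order containing $p$, $q$, and $r^{-1}$. One of the orders of the pattern would then have a cycle.
\end{proof}

\begin{lemma}\label{lemma:four}
Every pattern with four points occurs.
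\end{lemma}
\begin{proof}
If three of the points form a $t$-chain for some $t$, this follows from Lemmas \ref{lemma:three} and \ref{lemma:chain}. In general, label the points $a,b,c,d$. The \textit{weight} of $(c,d)$ is the number of pairs $(i,v)$ such that $v\in\{a,b\}$ lies between $c$ and $d$ in $<_i$. We induct on the weight.

Suppose the weight is at most 1. Embed $a,b,d$ in $M$, and let $s$ be the type prescribed for $(d,c)$. For $v\in\{a,b\}$ and $p=\tp(v,d)$, we have $p\subseteq ps^{-1}$ by \eqref{eq:open}, so there is $d_v\in s(d)\cap p(v)$. By Corollary \ref{cor:cones}(2), $d_a,d_b$ have an $s$-lower bound $d'\in s(d)$. By Corollary \ref{cor:cones}(1), $d'$ has the same types as $d$ over $a$ and $b$. If the weight is 0, we take $c=d'$.

If the weight is 1, then $c,d$ are adjacent in all orders but one, say $<_i$, in which exactly one point separates them. One of $c,d$ is then an endpoint of the pattern in $<_i$, and we may assume the labels were chosen so that it is $c$. Let $z$ be an $s$-upper bound of $a,b,d'$. As $d,d',z$ is an $s$-chain, the first sentence of the proof gives a point that lies beyond $z$ in $<_i$, in the direction of $s$, and between $d$ and $d'$ in every other order. This point serves as $c$.

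Finally, suppose the weight is at least 2. Enlarge the pattern by a point $w$ lying between $c$ and $d$ in every order, placed so that $(c,w)$ has weight 1. Both $(c,w)$ and $(w,d)$ have smaller weight than $(c,d)$. So the patterns on $a,b,c,w$ and $a,b,w,d$ occur, and we may choose embeddings that agree on $a,b,w$. By transitivity of the orders, the images of $c$ and $d$ compare as prescribed.
\end{proof}

\begin{corollary}\label{cor:cells}
\leavevmode
\begin{enumerate}
\item Given at most three points, choose for each $i$ one of the open intervals or rays into which they divide $(M,<_i)$. The chosen sets have a common point.
\item Let $u<_iv$ and let $F$ be finite. Some point with $u<_ix<_iv$ lies above all of $F$ in every other order. Likewise, some such point lies below all of $F$ in every other order.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Lemmas \ref{lemma:three} and \ref{lemma:four}. For (2), Lemma \ref{lemma:directed}, applied to the type with signs $(+,\dots,+)$, gives $z$ above (or below) $F$ in all orders. Apply (1) to $u,v,z$.
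\end{proof}

\subsection{Density}

A \textit{$<_i$-interval} is a set $\{x:u<_ix<_iv\}$ with $u<_iv$, and $[u,v]_i$ is the corresponding closed interval. Two intervals may have four different endpoints, so the next lemma is not a case of Corollary \ref{cor:cells}. We show that its failure would distinguish two triples with the same pattern.

\begin{lemma}\label{lemma:two}
For $i\neq j$, every $<_i$-interval meets every $<_j$-interval.
\end{lemma}
\begin{proof}
We may take $i=1$ and $j=2$. Suppose a $<_1$-interval $I_0$ is disjoint from a $<_2$-interval $J_0$. All the points chosen below exist by Corollary \ref{cor:cells}.

\medskip
\noindent\textit{Claim.} If $b<_2c$ and $a\notin[b,c]_2$, then some $<_1$-interval containing $a$ is disjoint from $[b,c]_2$.

\medskip
By symmetry, assume $a<_2b$. Choose $b_0<_2c_0$ in $J_0$, and $a_0\in I_0$ with $a_0<_2b_0$. Working over $a,b$, choose $b'<_2b$ with $\tp(a,b')=\tp(a_0,b_0)$. Working over $a,b',c$, choose $c'>_2c$ so that $(a,b',c')$ has the same pattern as $(a_0,b_0,c_0)$. Let $g\in G$ take $(a_0,b_0,c_0)$ to $(a,b',c')$. Then $a\in gI_0$ and $[b,c]_2\subseteq gJ_0$, proving the claim.

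\medskip
Let $t$ be the type with signs $(+,\dots,+)$. Call a $t$-chain $a,b,c$ \textit{special} if there are $v,w$ with
\[b<_1v<_1c,\qquad a<_2v<_2w<_2b,\qquad a<_1w,\]
such that no point $u$ satisfies both $a<_1u<_1w$ and $b<_2u<_2c$. This property is $G$-invariant. By (A3), it suffices to find one chain that is special and one that is not.

For the first, take $b\rl{t}c$. Choose $v$ with $b<_1v<_1c$ and $v<_2b$, and then $w$ with $v<_2w<_2b$ and $w<_1b$. By the claim, some $<_1$-interval $I$ containing $w$ is disjoint from $[b,c]_2$. Choose $a\in I$ with $a<_1w$, lying below $v$ and $b$ in every other order. Then $a,b,c$ is a $t$-chain, and $v,w$ show that it is special.

For the second, start afresh with $a\rl{t}m\rl{t}b$. By the claim, there are $<_1$-intervals $I\ni a$ and $I'\ni b$ with
\[I\cap[m,b]_2=\emptyset,\qquad I'\cap[a,m]_2=\emptyset.\]
Choose $u\in I$ with $a<_1u$ and $b<_2u$. Choose $c\in I'$ with $b<_1c$, lying above $b$ and $u$ in every other order.

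Suppose $v,w$ show that the $t$-chain $a,b,c$ is special. Then $v\in I'$ and $a<_2v$, so $m<_2v$. Hence $w\in[m,b]_2$, and so $w\notin I$. Since $a<_1w$ and $a,u\in I$, we get $a<_1u<_1w$. But also $b<_2u<_2c$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:dense}
If $I_i$ is a $<_i$-interval for each $i\leq n$, then $\bigcap_i I_i\neq\emptyset$. Consequently, if $t$ is a proper type and $L,U$ are finite non-empty sets with $L\times U\subseteq t$, then some point is both a $t$-upper bound of $L$ and a $t$-lower bound of $U$.
\end{proposition}
\begin{proof}
We show by induction that any $k$ of the intervals meet. For $k\leq2$, use Lemma \ref{lemma:two}. Let $k\geq3$, and say the intervals are $I_1,\dots,I_k$. For $j=1,2,3$, choose $u_j$ lying in all of them except possibly $I_j$. If two of these points coincide, we are done. Otherwise each $I_i$ with $i\leq k$ contains two of the points, and so contains one of the intervals into which the three points divide $(M,<_i)$. Now apply Corollary \ref{cor:cells}(1).

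For the last statement, orient the orders so that $t$ is increasing in each, and let $I_i$ run from the $<_i$-maximum of $L$ to the $<_i$-minimum of $U$.
\end{proof}

\section{Invariant equivalence relations}

We return to an arbitrary admissible action. For the next two lemmas, assume $|M|>1$, and let $E$ be minimal among the invariant equivalence relations other than equality. Then $E=E_t$ for every proper type $t\subseteq E$. Fix one such $t$.

\begin{lemma}\label{lemma:moveclass}
Suppose each of the cones $p(a)$ and $q(b)$ meets both of the $E$-classes $C$ and $C'$. Then some $g\in G$ fixes $a$ and $b$ and takes $C$ to $C'$.
\end{lemma}
\begin{proof}
Write $r\preceq r'$ if $r=r'$ or $r'\subseteq rt$. This relation on types is transitive. It is also antisymmetric: if $r'\subseteq rt=tr$ and $r\subseteq r't$, then $r'\subseteq rt^{-1}$, so $r=r'$ by Lemma \ref{lemma:force}.

If $r\subseteq pE$, then $p\subseteq rE$ by \eqref{eq:rotate}, so $r(a)$ meets $C$. Thus the types $\tp(a,c)$ with $c\in C$ are exactly the types contained in $pE$. Any two points of $C$ have a $t$-upper bound in $C$, so this finite set of types is directed under $\preceq$. Let $p^*$ be its greatest element. Similarly, let $q^*$ be the greatest type contained in $qE$. Neither depends on $C$.

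Choose a point of $C\cap p^*(a)$ and a point of $C\cap q^*(b)$, and let $c\in C$ be a $t$-upper bound of both. By maximality, $\tp(a,c)=p^*$ and $\tp(b,c)=q^*$. In the same way we find $c'\in C'$ with these two types. By (A3), some $g$ takes $(a,b,c)$ to $(a,b,c')$.
\end{proof}

\begin{lemma}\label{lemma:quotient}
The setwise stabilizer of an $E$-class acts admissibly and primitively on that class. The action of $G$ on $M/E$ is admissible, and has fewer types than the action on $M$.
\end{lemma}
\begin{proof}
An element of $G$ taking one point of a class $C$ to another stabilizes $C$. So the types of $C$ are the restrictions of the types contained in $E$, and (A1)--(A3) are inherited. Each proper one generates $C^2$, which gives primitivity.

The types of $M/E$ are the images of the types of $M$, and $t$ has the same image as equality. The image of $p$ pulls back to $EpE$. By Proposition \ref{prop:commute}, this equals $pE$ and is transitive. This gives (A1) and (A2). It also shows that the image of $p(a)$ is the whole cone at $a/E$ defined by the image of $p$.

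For (A3), consider two triples of classes whose corresponding pairs have the same types. After applying an element of $G$, they are $(A,B,C)$ and $(A,B,C')$. Choose $a\in A$, $b\in B$, and cones $p(a),q(b)$ meeting $C$. By the previous paragraph, both cones meet $C'$, so Lemma \ref{lemma:moveclass} applies.
\end{proof}

We can now prove the Helly property.

\begin{proposition}\label{prop:helly}
In an admissible action, any finite family of pairwise intersecting cones has a common point.
\end{proposition}
\begin{proof}
We induct on the number of types, the case $|M|=1$ being trivial. Take $E$ and $t$ as above, and let the cones be $p_i(a_i)$ for $1\leq i\leq k$. Their images in $M/E$ are pairwise intersecting cones. By Lemma \ref{lemma:quotient} and induction, some $E$-class $C$ meets every $p_i(a_i)$. Put $B_i=C\cap p_i(a_i)$.

For any $i,j$, some class $C'$ meets $p_i(a_i)\cap p_j(a_j)$. By Lemma \ref{lemma:moveclass}, we may move $C'$ to $C$ while fixing $a_i$ and $a_j$. So there are points $x_{ij}=x_{ji}\in B_i\cap B_j$.

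If some $B_i$ is a singleton, its point lies in every $B_j$. Otherwise, each $E_{p_i}\cap E$ is larger than equality, so $t\subseteq E\subseteq E_{p_i}$ by minimality. By Corollary \ref{cor:cones}(2), the set $\{x_{i1},\dots,x_{ik}\}$ has a $t$-lower bound $l_i$ and a $t$-upper bound $u_i$ in $B_i$.

For all $i,j$ we have $l_i\rl{t}x_{ij}\rl{t}u_j$, and so $l_i\rl{t}u_j$. Proposition \ref{prop:dense}, applied in $C$, gives $w$ with $l_i\rl{t}w\rl{t}u_i$ for all $i$. By Corollary \ref{cor:cones}(1), $w$ lies in every $p_i(a_i)$.
\end{proof}

\section{Classification}

By back-and-forth, a countable structure is homogeneous if every finite partial automorphism can be extended to any one further point. We verify this from Proposition \ref{prop:helly}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1). The orbits of $\Aut(\Gamma)$ on pairs are the isomorphism types of pairs. So there are finitely many, each is quantifier-free definable, and each is transitive. Since the language is binary, 3-homogeneity gives (A3). Thus the action is admissible.

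Let $f$ be a partial automorphism with finite domain $A$, and let $x\notin A$. For $a\in A$, put $p_a=\tp(a,x)$. Given $a,b\in A$, some automorphism agrees with $f$ on $a$ and $b$, and it takes $x$ into $p_a(fa)\cap p_b(fb)$. By Proposition \ref{prop:helly}, there is $y\in\bigcap_{a\in A}p_a(fa)$. Then $x\mapsto y$ extends $f$. Hence $\Gamma$ is homogeneous.

There are finitely many invariant linear orders on $\Gamma$, and each is a union of types. Conversely, each relation of $\Gamma$ is a union of types, and each proper type is an intersection of invariant linear orders by Proposition \ref{prop:orders}. So $\Gamma$ is quantifier-free interdefinable with the permutation structure formed by these orders. The two structures have the same partial automorphisms, so the latter is homogeneous too. This proves (2).

The implication from (2) to (1) is immediate, since an intersection of linear orders is transitive. Homogeneous structures in finite relational languages eliminate quantifiers, so the equivalence of (2) and (3) is Theorem \ref{thm:BS}.
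\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colored}]
Let $\Gamma$ be a 3-homogeneous expansion of a finite-dimensional permutation structure by unary predicates, possibly none. Let $f$ be a partial automorphism with domain $\{a_1,\dots,a_k\}$, and let $x$ be a further point. The action of $G=\Aut(\Gamma)$ on the orbit $M$ of $x$ is admissible. Put
\[B_i=\{y\in M:(fa_i,y)\cong(a_i,x)\}.\]
By 2-homogeneity, these sets intersect pairwise, and $B_i$ is an orbit of the stabilizer of $fa_i$. We must show that they have a common point.

We claim that any $y,z\in B_i$ lie in the intersection of two cones of $M$, with that intersection contained in $B_i$. Let $t=\tp(y,z)$, and take $g\in G$ fixing $fa_i$ with $gy=z$. Then $g^{-1}y,y,z,gz$ is a $t$-chain in $B_i$. The cones $t(g^{-1}y)$ and $t^{-1}(gz)$ both contain $y$ and $z$. A point of their intersection lies weakly between $g^{-1}y$ and $gz$ in every order, so it compares with $fa_i$ as they do. This proves the claim.

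Now induct on $k$, the case $k\leq2$ being known. For $j=1,2,3$, choose $y_j\in\bigcap_{i\neq j}B_i$. Each $B_i$ contains $y_j$ for at least two values of $j$, and we apply the claim to two such points. This gives $2k$ cones of $M$, each containing $y_j$ for at least two values of $j$. They intersect pairwise, so they have a common point by Proposition \ref{prop:helly}. That point lies in every $B_i$.
\end{proof}

\end{document}
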